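\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title{A monotone variation on a theme of Caffarelli and Vasseur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Nazarov, following Caffarelli and Vasseur, proved a H\"older
estimate for the critical drift diffusion equation in which a divergence
free velocity enters only through its BMO norm. We derive their theorem
from one energy inequality: for large even $p$, the $W^{(d+1)/p,\,p}$
seminorm of the solution does not increase. The proof is self-contained,
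and needs neither an iteration nor a dual equation. It applies without
change to velocities controlled only in $\dot B^0_{\infty,\infty}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Caffarelli and Vasseur \cite{CV} used De Giorgi's method to show that the
dissipation $\Lambda=(-\Delta)^{1/2}$ produces H\"older continuity in the
presence of a divergence free BMO drift. Kiselev and Nazarov \cite{KN}
proved a version for smooth periodic solutions by following a class of test
functions under the dual evolution. The purpose of this note is to give a
simpler proof of the latter theorem, by exhibiting a quantity that decreases
in time and controls a H\"older seminorm.

We work on $\Tm^d=\Rm^d/\Zm^d$, $d\ge1$, and identify functions on $\Tm^d$
with periodic functions on $\Rm^d$. Let $A_rf(x)$ be the mean of $f$ over
the ball $B_r(x)\subset\Rm^d$, and put
\[
\|f\|_{BMO}=\sup_{x,\,r}\frac1{|B_r|}\int_{B_r(x)}|f(y)-A_rf(x)|\,dy,
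\qquad
[f]_\beta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}.
\]
The norm of $L^q(\Tm^d)$ is written $\|\cdot\|_q$.

\begin{theorem}[{\cite[Theorem 1.1]{KN}}]\label{main}
Let a real function $\theta$ and a vector field $u$, both smooth on
$\Tm^d\times[0,T]$, satisfy
\begin{equation}\label{eq}
\theta_t=u\cdot\nabla\theta-\Lambda\theta,\qquad
\operatorname{div}u=0,\qquad \|u(t)\|_{BMO}\le B,
\end{equation}
and let $\theta_0=\theta(0)$. For some $\beta=\beta(B,d)>0$ and all
$t\in[0,T]$,
\begin{equation}\label{holder}
[\theta(t)]_\beta\le C(B,d)\,\|\nabla\theta_0\|_\infty .
\end{equation}
\end{theorem}

\noindent\emph{Remark.} We also recover, with the same $\beta$, the smoothing
estimate that accompanies the theorem in \cite{KN}:
\begin{equation}\label{smoothing}
[\theta(t)]_\beta\le C(B,d)\min(1,t)^{-d-\beta}\|\theta_0\|_1,
\qquad 0<t\le T.
\end{equation}
The mean of $\theta$ is conserved, so either bound gives control of the full
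$C^\beta$ norm. The proof yields $\beta\ge c(d)(1+B)^{-2}$.
\medskip

The proof in \cite{KN} propagates three coupled bounds on a test function
(height, mass, and concentration around a moving center) over short time
steps. Variants of that scheme appear in \cite{Dab,VV}. Maekawa and Miura
\cite{MM} use Nash's method instead, and Silvestre \cite{Sil} treats bounded
drifts. Here we differentiate one integral of the increments
$\theta(x+h)-\theta(x)$ in time and estimate the two terms that appear.

The closest argument in spirit is that of Constantin, Tarfulea and Vicol
\cite{CTV} for the critical surface quasi-geostrophic (SQG) equation; see
also the earlier \cite{CoV} and the recent \cite{Cas}. From \cite{CTV} we take
the equation for increments in the variables $(x,h)$, and the idea that a
small H\"older exponent makes the drift weak compared with the dissipation.
That proof evaluates the increments of $u$ at a maximum point, using the
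relation between $u$ and $\theta$. A BMO bound gives no such pointwise
information, which is why we integrate. Weighted integrals of increments are
a familiar tool for transport equations (see e.g.\ \cite{BJ}), and Besov norms
with a large integrability exponent have been used for conditional regularity
of SQG (see e.g.\ \cite{Dai}). Other borrowed ingredients are credited where
they occur.

In Section~\ref{sqg} we comment on the SQG equation and on weakening the BMO
assumption. Constants $C,C_1,C_2$ depend only on $d$. It is essential that
they do not depend on the exponent $p$ introduced below; constants that may
also depend on $p$ are written $C_p$.

\section{Preliminaries}\label{prelim}

Write $\la f,g\ra=\int_{\Tm^d}fg\,dx$ and $\delta_hf(x)=f(x+h)-f(x)$.
Throughout, $f$ and $g$ are smooth real periodic functions, and $p\ge2d+4$ is
an even integer. Define
\[
E(f)=\int_{\Rm^d}\frac{\|\delta_hf\|_p^p}{|h|^{2d+1}}\,dh,\qquad
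X(f)=\int_{\Rm^d}\frac{\|\delta_hf\|_p^p}{|h|^{2d+2}}\,dh.
\]
Since $|\delta_hf|\le C\min(1,|h|)\|\nabla f\|_\infty$, both integrals are
finite, and
\begin{equation}\label{lip}
E(f)^{1/p}\le C\|\nabla f\|_\infty .
\end{equation}
The facts in this section are classical, and we prove them for completeness.
The first is a case of the fractional Morrey embedding.

\begin{lemma}\label{morrey}
We have $[f]_{1/p}\le C_p\,E(f)^{1/p}$.
\end{lemma}

\begin{proof}
If $|x-y|\le r\le\sqrt d$ and $\rho\in\{r,r/2\}$, Jensen's inequality gives
\[
|A_rf(x)-A_\rho f(y)|^p\le Cr^{-2d}\int_{|h|\le3r}\|\delta_hf\|_p^p\,dh
\le CrE(f).
\]
Taking $y=x$ and summing over the radii $2^{-j}r$, we get
$\|f-A_rf\|_\infty\le C_p(rE(f))^{1/p}$. Now take $\rho=r=|x-y|$. By
periodicity, distances up to $\sqrt d$ suffice.
\end{proof}

Next, by Parseval's identity and $|e^{i\xi\cdot z}-1|^2\le2|\xi||z|$,
\begin{equation}\label{form}
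\la f,\Lambda g\ra=c_d\int_{\Rm^d}
\frac{\la\delta_zf,\delta_zg\ra}{|z|^{d+1}}\,dz,
\qquad
\|\delta_zf\|_2^2\le2|z|\,\la f,\Lambda f\ra,
\end{equation}
with $c_d>0$. We measure dissipation by
\[
\cD(g)=\la g^{p-1},\Lambda g\ra .
\]
It is nonnegative, because $\delta_z(g^{p-1})\,\delta_zg\ge0$ pointwise. The
Cauchy--Schwarz inequality for $\int_b^ay^{p/2-1}dy$ gives
$(a^{p/2}-b^{p/2})^2\le\frac p2(a^{p-1}-b^{p-1})(a-b)$, and hence the
Stroock--Varopoulos inequality
$\la g^{p/2},\Lambda(g^{p/2})\ra\le\frac p2\cD(g)$. We shall use it in the
form
\begin{equation}\label{sv}
\|\delta_z(g^p)\|_1\le2\|g^{p/2}\|_2\,\|\delta_z(g^{p/2})\|_2
\le2\big(p\,|z|\,\|g\|_p^p\,\cD(g)\big)^{1/2}.
\end{equation}

Finally, let $P_s=e^{s\Delta}$ be convolution with the Gaussian
$G_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$. We need only one property of BMO.

\begin{lemma}\label{bmo}
For bounded $v$ on $\Rm^d$ and $s>0$, we have
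$\|\nabla P_sv\|_\infty\le Cs^{-1/2}\|v\|_{BMO}$.
\end{lemma}

\begin{proof}
By scaling, take $s=1$. Since $\partial_jG_1(z)$ is a constant multiple of
$z_j\int_{|z|}^\infty re^{-r^2/4}dr$,
\[
|\partial_jP_1v(x)|\le C\int_0^\infty re^{-r^2/4}
\Big|\int_{|z|<r}z_j\,v(x-z)\,dz\Big|\,dr .
\]
Subtracting the constant $A_rv(x)$ from $v$ does not change the inner
integral, so its modulus is at most $Cr^{d+1}\|v\|_{BMO}$.
\end{proof}

\section{The proof of the H\"older estimates}\label{proofmain}

Both \eqref{holder} and \eqref{smoothing} follow from the monotonicity of $E$.

\begin{theorem}\label{key}
There is a constant $p_0=p_0(d)\ge2d+4$ such that, under the assumptions of
Theorem~\ref{main}, for every even $p\ge p_0(1+B)^2$,
\begin{equation}\label{mono}
\frac{d}{dt}E(\theta(t))\le-X(\theta(t)).
\end{equation}
\end{theorem}

We postpone its proof to Section~\ref{evol}.

\begin{proof}[Proof of Theorem~\ref{main}]
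Take the smallest $p$ allowed in Theorem~\ref{key}, and let $\beta=1/p$. By
Lemma~\ref{morrey}, \eqref{mono} and \eqref{lip},
\[
[\theta(t)]_\beta\le C_pE(\theta(t))^{1/p}\le C_pE(\theta_0)^{1/p}
\le C_p\|\nabla\theta_0\|_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{smoothing}]
By linearity, assume $\|\theta_0\|_1=1$. For smooth convex $\Phi$,
\eqref{eq} and \eqref{form} give
$\frac d{dt}\int\Phi(\theta)\,dx=-\la\Phi'(\theta),\Lambda\theta\ra\le0$.
Letting $\Phi(y)\to|y|$, we find $\|\theta(t)\|_1\le1$. Write $E,X$ for
$E(\theta(t)),X(\theta(t))$. For $0<r\le1$, the inequalities of Jensen and
Young give
\[
\|\theta\|_p\le\|\theta-A_r\theta\|_p+\|A_r\theta\|_p
\le C(r^{d+2}X)^{1/p}+Cr^{-d+d/p}.
\]
Splitting the integral that defines $E$ at $|h|=r$, we obtain
\[
E\le rX+C_p\,r^{-d-1}\|\theta\|_p^p\le K(rX+r^{-m}),\qquad m=dp+1,
\]
with $K=K(p,d)\ge1$. For $0<t\le1$ choose $r=t/((m+1)K)$. Then \eqref{mono}
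yields
\[
\frac d{dt}\big(t^{m+1}E\big)\le t^m\big((m+1)E-tX\big)
\le\big((m+1)K\big)^{m+1}.
\]
Thus $E\le C_pt^{-m}$ for $t\le1$, and $E\le C_p$ afterwards by monotonicity.
As $m/p=d+\beta$, Lemma~\ref{morrey} gives \eqref{smoothing}.
\end{proof}

\section{The evolution of the increments}\label{evol}

The diffusion decreases $E$ at the rate $pD$, where
\[
D(f)=\int_{\Rm^d}\frac{\cD(\delta_hf)}{|h|^{2d+1}}\,dh.
\]
The first lemma below shows that $X\le CD$. The second shows that the drift
increases $E$ at a rate of at most $CB(X+\sqrt{pXD})$. The diffusion therefore
wins once $\sqrt p$ is large compared with $B$.

\begin{lemma}\label{diss}
We have $X(f)\le C_1D(f)$.
\end{lemma}

\begin{proof}
Fix $h\ne0$ and let $g=\delta_hf$. Let $k$ be the average of the uniform
probability densities on the two balls $B_{|h|}(\pm h/2)$. Two adjacent
increments add up to one of double length:
\[
g(x-h/2)+g(x+h/2)=\delta_{2h}f(x-h/2).
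\]
Hence $k*g$ is a translate of $\frac12A_{|h|}\delta_{2h}f$, and
$\|k*g\|_p\le\frac12\|\delta_{2h}f\|_p$. Moreover, $k$ is even, has integral
one, and satisfies $k(z)\le C|h|\,|z|^{-d-1}$. Since
$\delta_z(g^{p-1})\,\delta_zg\ge0$, comparison with \eqref{form} gives
\[
\la g^{p-1},g-k*g\ra
=\frac12\int_{\Rm^d}k(z)\,\la\delta_z(g^{p-1}),\delta_zg\ra\,dz
\le C|h|\,\cD(g).
\]
Consequently,
\[
\|\delta_hf\|_p^p\le C|h|\,\cD(\delta_hf)
+\tfrac12\|\delta_hf\|_p^{p-1}\|\delta_{2h}f\|_p .
\]
Integrate against $|h|^{-2d-2}dh$ and apply H\"older's inequality to the last
term. By scaling,
$\int\|\delta_{2h}f\|_p^p\,|h|^{-2d-2}dh=2^{d+2}X(f)$, so
\[
X(f)\le CD(f)+\tfrac12\,2^{(d+2)/p}X(f)\le CD(f)+2^{-1/2}X(f),
\]
where we used $p\ge2d+4$. The last term is finite and can be absorbed.
\end{proof}

Comparing $\delta_h$ with $\delta_{2h}$ is an old device of Marchaud
\cite{Mar}. It has a probabilistic counterpart in the coupling of Luo and Wang
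\cite{LW}, in which a small distance between two particles either vanishes or
doubles. A lower bound for $\cD$ uniform in $p$, at the scale of the whole
torus, appears in \cite[Appendix A]{CGV}.

\begin{lemma}\label{drift}
If $u$ is smooth and periodic with $\|u\|_{BMO}\le B$, then for every $g$ and
every $h\ne0$,
\[
|\la g^p,\delta_hu\ra|\le
CB\Big(\|g\|_p^p+\big(p\,|h|\,\|g\|_p^p\,\cD(g)\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Let $F=g^p$, let $v$ be a component of $\delta_hu$, and put $\tau=|h|^2$.
Differentiating $\la P_sF,P_sv\ra$ in $s$ gives the standard identity
\[
\la F,v\ra=\la P_\tau F,P_\tau v\ra
+2\int_0^\tau\la\nabla P_sF,\nabla P_sv\ra\,ds .
\]
By Lemma~\ref{bmo},
$\|P_\tau v\|_\infty\le|h|\,\|\nabla P_\tau u\|_\infty\le CB$, so the first
term is bounded by $CB\|g\|_p^p$. The same lemma gives
$\|\nabla P_sv\|_\infty\le CBs^{-1/2}$. Since $\nabla G_s$ has integral zero,
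\eqref{sv} implies
\[
\|\nabla P_sF\|_1\le\int_{\Rm^d}|\nabla G_s(z)|\,\|\delta_{-z}F\|_1\,dz
\le Cs^{-1/4}\big(p\,\|g\|_p^p\,\cD(g)\big)^{1/2}.
\]
Multiply the last two bounds and use $\int_0^\tau s^{-3/4}ds=4|h|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $g(x,h,t)=\theta(x+h,t)-\theta(x,t)$, and write $E,X,D$ for the three
functionals at $\theta(t)$. Since $\nabla_hg=\nabla\theta(x+h,t)$, subtracting
\eqref{eq} at $x$ from \eqref{eq} at $x+h$ gives
\[
g_t=u\cdot\nabla_xg+\delta_hu\cdot\nabla_hg-\Lambda_xg .
\]
Multiply by $p\,g^{p-1}|h|^{-2d-1}$ and integrate over $\Tm^d\times\Rm^d$.
Each term of the equation is $O(\min(1,|h|))$ uniformly in $x$ and $t$, and so
is $g$. Thus the integrals converge absolutely, and $E$ may be differentiated
under the integral sign. The first term on the right contributes zero, because
$\operatorname{div}u=0$. In the second we integrate by parts in $h$, using
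$\operatorname{div}_h\delta_hu=0$. The boundary terms at $|h|=\epsilon$ and
$|h|=R$ are $O(\epsilon^{p-d-1})$ and $O(R^{-d-2})$, and vanish in the limit.
We obtain
\[
\frac{dE}{dt}=-pD+(2d+1)\int_{\Rm^d}
\la g^p,\delta_hu\ra\cdot\frac{h}{|h|^{2d+3}}\,dh .
\]
By Lemma~\ref{drift} and the Cauchy--Schwarz inequality in $h$,
\[
\frac{dE}{dt}\le-pD+C_2B\big(X+\sqrt{pXD}\,\big)
\le-\frac p2D+\Big(C_2B+\frac12C_2^2B^2\Big)X .
\]
By Lemma~\ref{diss}, the right hand side is at most $-X$ as soon as
$p\ge2C_1(1+C_2B)^2$.
\end{proof}

\section{The critical SQG equation and further remarks}\label{sqg}

In the critical SQG equation, $d=2$ and $u=(-R_2\theta,R_1\theta)$, with $R_j$
the Riesz transforms. These map $L^\infty$ to BMO, and $\|\theta(t)\|_\infty$
does not increase, so \eqref{eq} holds with $B=C\|\theta_0\|_\infty$. For even
$p\ge C(1+\|\theta_0\|_\infty)^2$, the quantity $E$ is therefore a Lyapunov
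functional, and a H\"older norm stays bounded as long as the solution is
smooth. This is the main step towards global regularity, first proved in
\cite{KNV,CV}. For the passage from a H\"older bound to higher regularity, see
\cite{CV,CTV}.

The BMO assumption was used only through the conclusion of Lemma~\ref{bmo}.
Theorems~\ref{main} and~\ref{key} and the bound \eqref{smoothing} therefore
hold, with the same proofs, if it is replaced by
\begin{equation}\label{besov}
\sup_{s>0}\,s^{1/2}\|\nabla P_su(t)\|_\infty\le B,\qquad0\le t\le T.
\end{equation}
The left hand side is one of the usual seminorms of the Besov space
$\dot B^0_{\infty,\infty}$. For $d\ge2$ this is a strictly weaker requirement.
Indeed, the shear flows $u=\big(\sum_{j=1}^N\cos(2\pi2^jx_2),0,\dots,0\big)$
satisfy \eqref{besov} uniformly in $N$, while their $L^2$ norms, and hence
their BMO norms, tend to infinity.

Like that of \cite{KN}, our argument is global in space, and does not address
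the local regularity theorem of \cite{CV}. Also, the seminorm it propagates is
$E^{1/p}$, whereas the method of \cite{KN} propagates the $C^\beta$ seminorm
itself, up to a constant. This makes no difference to Theorem~\ref{main} or to
\eqref{smoothing}.

\end{document}
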